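\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks

\newcommand{\bbr}{{\mathbb R}}
\newcommand{\be}{\beta}
\newcommand{\lam}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\D}{\partial}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\pagestyle{plain}

\title{The complete bifurcation diagram of a bistable equation on a punctured interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $u_{xx}+\lam f(u)=0$ on $(-1,1)\setminus\{0\}$ with Neumann conditions at $\pm1$ and a coupling of $\delta'$ type at $0$. Kan described the odd and even solutions and found one secondary bifurcation on each odd branch. For $f(u)=u-u^3$ we determine all the remaining solutions and their Morse indices, for all values of the parameters. The secondary branches are global supercritical pitchforks with no further degenerate point. The other solutions form a doubly indexed family of detached curves, each with exactly one turning point, and the number of solutions is $4\lam/\pi^2+O(\sqrt\lam)$. The same decomposition into curves holds whenever $f'(u)f(u)^{-2}\int_0^uf$ is strictly decreasing in $(0,1)$. Two examples show that neither result extends to all the nonlinearities admitted by Kan.
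\end{abstract}

\maketitle

\section{Introduction}

We study the boundary value problem
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&u_{xx}+\lam f(u)=0,\quad x\in(-1,1)\setminus\{0\},\\
&u_x(-1)=u_x(1)=0,\\
&u(-0)+au_x(-0)=u(+0)-au_x(+0),\\
&u_x(-0)=u_x(+0).
\end{aligned}
\right.
\end{equation}
The constant $a>0$ is fixed and $\lam>0$ varies. We write $u_x(0)$ for the common value of the one-sided limits $u_x(\pm0)$. Our standing assumption is
\begin{equation}\label{basic}
\left\{
\begin{aligned}
&f\in C^2(\bbr),\quad f\text{ is odd in }(-1,1),\quad f>0\text{ in }(0,1),\\
&f(1)=0,\quad f'(0)>0>f'(1).
\end{aligned}
\right.
\end{equation}
Our purpose is to describe every solution with $|u|<1$, symmetric or not.

\subsection{Background and known results}

For $a=0$ and $f(u)=u-u^3$, the problem is the Neumann version of that of Chafee and Infante \cite{CI}, and every nonconstant solution lies on a branch issuing from $u=0$. For $a>0$ it was proposed by Kan \cite{K18,K} as a limit of a reaction-diffusion problem on a thin dumbbell. Dumbbells can carry stable nonconstant equilibria \cite{Ma}, and the role of secondary bifurcations in creating them was found by Vegas \cite{V} and Hale and Vegas \cite{HV}.

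The closest earlier result is the main theorem of \cite{K}, recalled as Theorem~\ref{kan} below. It determines the odd and even solutions, their Morse indices and the bifurcation points among them. Solutions without symmetry are obtained there only near the secondary bifurcation points, and we know of no later work that classifies them.

Symmetry breaking has also been studied for piecewise constant diffusion \cite{HR}, for Schr\"odinger equations with a $\delta'$ interaction \cite{AN}, and for Moore--Nehari equations \cite{KST,LMZ}. A general criterion for global secondary bifurcation is given in \cite{Man}. Detached components are found by phase plane methods in \cite{Te} for superlinear indefinite problems.

We shall see that the symmetric solutions are a small part of the diagram of \eqref{eq}. Their number is of order $\sqrt\lam$, whereas the number of the others is at least of order $\lam$.

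\subsection{Main results}

Let $X_0=C^2([-1,0])\times C^2([0,1])$, viewed as a space of functions on the punctured interval. Let $\cS$ be the set of solutions $(\lam,u)\in(0,\infty)\times X_0$ of \eqref{eq} with $|u|<1$. We denote by $\cL$ the trivial branch $u=0$, and by $\cS^o$ and $\cS^e$ the sets of nontrivial odd and even solutions. All other solutions are called \emph{asymmetric}. For $\cB\subset\cS$ we put $-\cB=\{(\lam,-u);(\lam,u)\in\cB\}$.

The Morse index $i(u)$ is the number of positive eigenvalues $\mu$ of
\begin{equation}\label{evp}
\varphi_{xx}+\lam f'(u)\varphi=\mu\varphi
\end{equation}
under the boundary and matching conditions of \eqref{eq}. A solution is degenerate if $0$ is an eigenvalue. Turning points of a smooth curve of solutions are not counted as bifurcation points.

Put
\[
F(u)=2\int_0^uf(s)\,ds,\qquad h(u)=\frac{f'(u)F(u)}{f(u)^2},\qquad h(0)=1.
\]
The hypothesis of \cite{K} is that, for some $u_0\in(0,1)$,
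\begin{equation}\label{K}\tag{K}
\left\{
\begin{aligned}
&f'>0\text{ and }h\text{ is strictly decreasing in }(0,u_0),\\
&f'<0\text{ and }h\sqrt F/f\text{ is nonincreasing in }(u_0,1).
\end{aligned}
\right.
\end{equation}

\begin{thm}[{\cite[Theorem 1.1, Propositions 3.1 and 4.2, Lemma 4.1]{K}}]\label{kan}
Assume \eqref{K}. There are $C^1$ curves $\cC_n$, $n\ge1$, parametrized by $\lam\in(\lam_n,\infty)$ and issuing from $(\lam_n,0)$, such that $\cS^o$ and $\cS^e$ are the unions of $\pm\cC_n$ over odd and even $n$, respectively. No asymmetric solution lies in some neighborhood of $\cL\cup\cS^e$, and $(\lam_n,0)$ are the only bifurcation points on this set.

For even $n$, the solutions on $\cC_n$ are nondegenerate and have index $n$. For odd $n$, the curve $\cC_n$ contains exactly one degenerate solution $(\lam_n^*,u_n^*)$. Near this point $\cS$ is the union of $\cC_n$ and a $C^1$ curve crossing it transversally. The index on $\cC_n$ is $n$ for $\lam<\lam_n^*$ and $n-1$ for $\lam\ge\lam_n^*$.
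\end{thm}

For integers $j,k\ge0$, we say that a solution has \emph{type} $(j,k)$ if $u_x(0)>0$ and $u_x$ has exactly $j$ zeros in $(-1,0)$ and $k$ zeros in $(0,1)$. By the construction in \cite[Section 3]{K}, the sign of $\cC_{2j+1}$ can be chosen so that it consists of the odd solutions of type $(j,j)$. Let $\cB_{j,k}$ be the set of asymmetric solutions of type $(j,k)$, with the point $(\lam_{2j+1}^*,u_{2j+1}^*)$ added if $j=k$. A solution with $u_x(0)=0$ is even, so that
\[
\cS=\cL\cup\cS^o\cup\cS^e\cup\bigcup_{j,k\ge0}\big(\cB_{j,k}\cup(-\cB_{j,k})\big).
\]
The sets $\pm\cB_{j,k}$ are pairwise disjoint, and $u(x)\mapsto-u(-x)$ maps $\cB_{j,k}$ onto $\cB_{k,j}$.

We shall also use the condition
\begin{equation}\label{H}\tag{H}
h\text{ is strictly decreasing in }(0,1).
\end{equation}
It implies \eqref{K}, since $h$ then falls from $1$ to $-\infty$ and $(\sqrt F/f)'=(1-h)/\sqrt F>0$.

\begin{thm}\label{general}
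Assume \eqref{K}, and let $j,k\ge0$.
\begin{enumerate}[(i)]
\item If $j\ne k$, then $\cB_{j,k}$ is open and closed in $\cS$. The component of $\cB_{j,j}$ containing $(\lam_{2j+1}^*,u_{2j+1}^*)$ is unbounded in $\lam$.
\item For each sufficiently large $\lam$, the set $\cB_{j,k}$ contains exactly two solutions, and they are nondegenerate. Their indices are $j+k$ and $j+k+1$ if $j\ne k$, and both equal $2j+1$ if $j=k$.
\item For large $\lam$ there are at least $4\lfloor\sqrt{f'(0)\lam}/\pi\rfloor^2$ asymmetric solutions.
\item If \eqref{H} holds, then $\cB_{j,k}$ is a single embedded $C^1$ curve, and $\lam\to\infty$ at both of its ends. Thus $\cS$ has no compact component and no bifurcation point besides those of Theorem~\ref{kan}.
\end{enumerate}
\end{thm}

For the cubic nonlinearity the description is exact for every $\lam$.

\begin{thm}\label{cubic}
Let $f(u)=u-u^3$ and $a>0$. For all $j,k\ge0$ there is a number $\lam_{j,k}>\pi^2\max\{j,k\}^2$, with $\lam_{j,j}=\lam_{2j+1}^*$, such that $\cB_{j,k}$ contains
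\begin{enumerate}[(i)]
\item no solution if $\lam<\lam_{j,k}$;
\item exactly one solution if $\lam=\lam_{j,k}$, which is degenerate and has index $j+k$;
\item exactly two solutions if $\lam>\lam_{j,k}$, which are nondegenerate and have the indices stated in Theorem~\ref{general} (ii).
\end{enumerate}
In particular, every asymmetric solution has positive index, and the total number of solutions is $4\lam/\pi^2+O(\sqrt\lam)$ as $\lam\to\infty$.
\end{thm}

It is natural to ask whether these descriptions hold under \eqref{K} alone. They do not.

\begin{thm}\label{sharp}
\begin{enumerate}[(i)]
\item For every $m$ there are $a,\lam>0$ and $f$ satisfying \eqref{H}, as close to $u-u^3$ in $C^2$ as we wish, such that $\cB_{0,0}$ contains at least $m$ nondegenerate solutions of index $0$ at this $\lam$.
\item There are $f$ satisfying \eqref{K}, $a>0$ and $k\ge1$ such that $\cB_{0,k}$ contains a compact component of $\cS$.
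\end{enumerate}
\end{thm}

\begin{remk}
Both examples in \cite{K} satisfy \eqref{H}. For $u-u^3$ we have $h=1-\frac32y-y^2$ with $y=u^2/(1-u^2)$, and for $\sin\pi u$ we have $h=1-\tan^2(\pi u/2)$. Hence Theorem~\ref{general} gives all components and bifurcation points for $\sin\pi u$. We have not determined the number of turning points in that case.
\end{remk}

The proofs use the flux through $x=0$ as the unknown. A solution then corresponds to an intersection of two plane arcs, and a degenerate solution to a tangency. The main difficulty is to control these tangencies. Under \eqref{H} we show that they all unfold in the same direction as $\lam$ increases. For the cubic we show in addition that the arc of lower energy is always the more curved one.

Section~\ref{sec:pre} reduces \eqref{eq} to a scalar equation and expresses the Morse index through it. The two facts just mentioned are established in Sections~\ref{sec:tr} and \ref{sec:cu}. Theorems~\ref{general} and \ref{cubic} are proved in Section~\ref{sec:pf}, and Theorem~\ref{sharp} in Appendix~\ref{app}.

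\section{Preliminaries}\label{sec:pre}

From now on we assume \eqref{K} and write $L=\sqrt\lam$. We introduce time maps, describe their level curves, and use these curves to locate solutions and compute their indices.

\subsection{Time maps}

Following \cite{K,S}, put $\be_0=\sqrt{F(1)}$ and let $G:(-\be_0,\be_0)\to(-1,1)$ be the inverse of $\operatorname{sgn}(u)\sqrt{F(u)}$. Set
\[
\eta=1-h,\qquad \zeta(u)=\int_0^u\eta(s)\,ds=\frac{F(u)}{f(u)}-u,
\]
where $F/f$ is read as $0$ at $u=0$. By \cite[Lemmas 2.1 and A.1]{K}, we have $G\in C^2$, $yG''(y)\in C^1$, $G'(y)\ge C(\be_0-|y|)^{-1/2}$ for some $C>0$, and $(f(u)/u)'<0$ in $(0,1)$. For $u=G(y)$, differentiation gives
\[
G'(y)=y/f(u),\qquad yG''(y)=G'(y)\eta(u).
\]
By \eqref{K}, the even function $\eta$ increases strictly from $0$ to $1$ on $[0,u_0]$. Beyond $u_0$ the product $G'\cdot(\eta-1)$ is positive and nondecreasing. In particular $G''(y)>0$ for $y>0$. Hence the quarter period
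\[
T(\be)=\int_0^{\pi/2}G'(\be\cos\tau)\,d\tau
\]
has positive derivative in $(0,\be_0)$. Moreover $T(0)=\pi/(2\sqrt{f'(0)})$, $T'(0)=0$, and $T\to\infty$ as $\be\to\be_0$.

For $|p|<1$ and $v>0$ put
\[
E=\be^2=v^2+F(p),\qquad D=v^2+pf(p),
\]
and let $\Omega$ be the set of such $(p,v)$ with $0<\be<\be_0$. For $(p,v)\in\Omega$, let $w$ solve $w''+f(w)=0$, $w(0)=p$, $w'(0)=v$. We define $S_j(p,v)$ to be the $(j+1)$-th positive zero of $w'$. This is a $C^2$ function on $\Omega$. Writing $(p,v)=(G(\be\cos\vartheta),\be\sin\vartheta)$ with $\vartheta\in(0,\pi)$, we have
\begin{equation}\label{time}
S_j=\int_0^\theta G'(\be\cos\tau)\,d\tau,\qquad\theta=j\pi+\vartheta.
\end{equation}
For $p>0$ we may also use $w'$ as the variable of integration, which gives
\begin{equation}\label{time2}
S_j=2jT(\be)+\int_0^v\frac{d\xi}{f(G(\sqrt{\be^2-\xi^2}))}.
\end{equation}

We often write $S$ for $S_j$, and $S_p,S_v$ for its partial derivatives. Differentiation along an orbit yields
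\begin{equation}\label{transport}
f(p)S_v-vS_p=1.
\end{equation}
Two further derivatives will be needed:
\[
M=\frac FfS_p+vS_v,\qquad N=pS_p+vS_v.
\]
The first is $\be\D_\be S$ at fixed $\theta$, so \eqref{time} gives
\begin{equation}\label{M}
M=\int_0^\theta\be\cos\tau\,G''(\be\cos\tau)\,d\tau=\int_0^S\eta(w(t))\,dt>0.
\end{equation}
The second is $R\D_RS$ in ordinary polar coordinates, and it is also positive. Indeed, the angular speed of the flow at $(p,v)=R(\cos\tau,\sin\tau)$ is $\sin^2\tau+\cos^2\tau\,f(p)/p$. Its derivative in $R$ is negative when $\cos\tau\ne0$, while $R\D_RE=2D>0$ on every ray. From \eqref{transport} we obtain
\begin{gather}
ES_p=fM-v,\qquad ES_v=vM+F/f,\label{idM}\\
N=M-\zeta(p)S_p,\qquad DS_p=fN-v,\qquad DS_v=vN+p.\label{idN}
\end{gather}

\begin{lem}\label{sign}
If $S_p\ge0$, then $p>0$ and $S_v>0$. If $S_p\le0$, then $p<u_0$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{idM}. If $p\ge u_0$, then \eqref{time2} gives $S_p>0$, because $T'>0$ and $f'<0$ in $(u_0,1)$.
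\end{proof}

\subsection{Level curves of the time maps}

Fix $L>0$ and let $\Gamma_j=\Gamma_j(L)=\{S_j=L\}$. A dot denotes $\be\,d/d\be$. Equating the integral in \eqref{time} to $L$ defines $\theta=\theta(\be)$ on $(0,\be_0)$, and $\dot\theta=-M/G'(\be\cos\theta)<0$. Thus $\theta$ decreases from $L\sqrt{f'(0)}$ to $0$; the last limit follows from the lower bound for $G'$.

Consequently $\Gamma_j$ is nonempty exactly when $L>2jT(0)$. It is then an arc parametrized by $\be$, with $v\to0$ at both ends. If $j<k$, the energy $E$ is larger at every point of $\Gamma_j$ than at every point of $\Gamma_k$. Along $\Gamma_j$ we have
\begin{equation}\label{dots}
\dot p=ES_v,\qquad\dot v=v-f(p)M=-ES_p.
\end{equation}

\begin{lem}\label{Mmono}
We have $\dot M>0$ at each point of $\Gamma_j$ with $|p|<u_0$. Under \eqref{H} this holds at every point, so that $M$ is strictly increasing in $\be\in(0,\be_0)$.
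\end{lem}

\begin{proof}
Put $y_0=G^{-1}(|p|)$ and $\psi(y)=G'(y)\{\eta(G(y))-\eta(p)\}$. In either case the even function $\psi$ is negative in $(0,y_0)$, zero at $y_0$, and strictly increasing in $[y_0,\be_0)$. To see this beyond $G^{-1}(u_0)$ in the first case, write $\psi=G'\cdot(\eta-1)+(1-\eta(p))G'$. By \eqref{M} and the formula for $\dot\theta$,
\[
\dot M=\int_0^\theta\be\cos\tau\,\psi'(\be\cos\tau)\,d\tau
=n_1\int_0^{y_0}\psi'g\,dy+n_2\int_{y_0}^\be\psi'g\,dy,
\]
where $g(y)=y/\sqrt{\be^2-y^2}$ and $n_1\ge0$, $n_2\ge1$ are integers. The first integral on the right equals $-\int_0^{y_0}\psi g'\,dy\ge0$, and the second is positive.
\end{proof}

\begin{lem}\label{arc}
On $\Gamma_j(L)$ the function $v$ has only one critical point, a nondegenerate maximum with value $v_j(L)$. The arc is the union of two graphs $p=p_j^\pm(v,L)$, $0<v\le v_j(L)$, which are continuous in $(v,L)$ and meet at $v=v_j(L)$. For $v<v_j(L)$ we have $\pm S_p>0$ at $p_j^\pm$, and $|p_j^-|<p_j^+$. Finally,
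\begin{equation}\label{sub}
S_j(p,v)<L\iff v<v_j(L)\ \text{ and }\ p_j^-<p<p_j^+.
\end{equation}
\end{lem}

\begin{proof}
If $\dot v=0$, then $0<p<u_0$ and $\dot p>0$ by Lemma~\ref{sign}. Lemma~\ref{Mmono} gives $\ddot v=-f'(p)\dot pM-f(p)\dot M<0$. So the critical point is unique, and it splits $\Gamma_j$ into two graphs over $v$. Let $p_j^+$ be the one with higher energy. The signs of $S_p$ follow from \eqref{dots}. Then $p_j^+>0$ by Lemma~\ref{sign}, and $F(p_j^-)<F(p_j^+)$. For fixed $v$, the function $S_j$ tends to $\infty$ as $p$ approaches either end of its range, which gives \eqref{sub}.
\end{proof}

The arc $\Gamma_j$ contains $(0,v)$ when $(2j+1)T(v)=L$. Hence
\begin{equation}\label{vlim}
v_j(L)\to\be_0\qquad(L\to\infty).
\end{equation}

\subsection{Reduction to a scalar equation}

Put $p=-u(-0)$, $q=u(+0)$ and $v=u_x(0)/L$. The functions $-u(-t/L)$ and $u(t/L)$ solve $w''+f(w)=0$ for $0<t<L$. Therefore solutions of type $(j,k)$ correspond bijectively to solutions of
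\begin{equation}\label{sys}
S_j(p,v)=S_k(q,v)=L,\qquad p+q=2aLv,
\end{equation}
and the correspondence is $C^1$ in both directions. The solution is odd exactly when $j=k$ and $p=q$.

By reflection it suffices to treat $j\le k$, and $p>q$ if $j=k$. In this situation
\begin{equation}\label{order}
p=p_j^+(v,L)>|q|.
\end{equation}
For $j=k$ this is Lemma~\ref{arc}. For $j<k$, each $(q,v)\in\Gamma_k$ satisfies $S_j(q,v)<L$, so $v_k<v_j$ and $p_j^-<q<p_j^+$. Comparing energies gives $p_j^-<-|q|$ and $p_j^+>|q|$, and $p+q>0$ excludes $p_j^-$.

We therefore define, for $j\le k$,
\[
c^\pm(v,L)=\frac{p_j^+(v,L)+p_k^\pm(v,L)}{v},\qquad L>2kT(0),\quad0<v\le v_k(L).
\]
The two functions agree at $v=v_k$. If $j<k$, the set $\cB_{j,k}$ is given by the roots of $c^\pm=2aL$. If $j=k$, its part with $p>q$ is given by the roots of $c^-=2aL$ with $v<v_j$, and the roots of $c^+=2aL$ give odd solutions. For fixed $L$,
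\begin{equation}\label{blow}
c^\pm(v,L)\to\infty\qquad(v\to0).
\end{equation}
Indeed, the energy at $(p_j^+,v)$ increases as $v$ decreases. This settles the case $q=p_j^+$. In the other cases the energy at $(q,v)$ stays below that at the top of $\Gamma_j$, so $F(p)-F(q)$, and with it $p-|q|$, stays away from $0$.

The subscripts $1$ and $2$ on $M,N,D,\be$ will refer to $(p,v)\in\Gamma_j$ and $(q,v)\in\Gamma_k$. On either graph of Lemma~\ref{arc} we have $\D_v(p/v)=-N/(v^2S_p)$. Thus, for $v<v_k$,
\begin{equation}\label{cv}
c_v^+<0,\qquad c_v^-=\frac{\rho_2-\rho_1}{v^2},\qquad
\rho_1:=\frac{N_1}{\D_pS_j(p,v)},\quad\rho_2:=-\frac{N_2}{\D_pS_k(q,v)},
\end{equation}
where $\rho_1,\rho_2>0$ are taken at $p=p_j^+$, $q=p_k^-$. Put $\varrho(u)=u+v^2/f(u)$. By \eqref{idN}, $N/S_p=\varrho(p)+v/(f(p)S_p)$ for $p\ne0$, whence
\begin{equation}\label{rho}
\rho_1>\varrho(p),\qquad\text{and}\qquad\rho_2<\varrho(|q|)\ \text{ if }q<0.
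\end{equation}

\begin{lem}\label{small}
If $c_v^-\ge0$, then $|q|<u_0$. If moreover $q<0$, then $f(|q|)<f(p)$.
\end{lem}

\begin{proof}
For $q\ge0$ use Lemma~\ref{sign}. For $q<0$, \eqref{rho} gives $\varrho(p)<\varrho(|q|)$. Since $p>|q|$, this forces $f(|q|)<f(p)$, and hence $|q|<u_0$.
\end{proof}

\subsection{The Morse index}

\begin{lem}\label{morse}
Let $j\le k$, and let $u$ correspond to a solution of \eqref{sys} with $\D_pS_j(p,v)>0$. If $q=p_k^+$, then $u$ is nondegenerate and $i(u)=j+k$. If $q=p_k^-$ and $v<v_k$, then $u$ is degenerate exactly when $c_v^-=0$, and
\[
i(u)=j+k+1\ \text{ if }c_v^-<0,\qquad i(u)=j+k\ \text{ if }c_v^-\ge0.
\]
\end{lem}

\begin{proof}
Let $\varphi_\pm$ solve \eqref{evp} with value $1$ and derivative $0$ at $\pm1$. As in \cite[Section 2.3]{K}, we realize the matching conditions by continuing $\varphi_-$ affinely over an interval of length $2a$ inserted between $-0$ and $+0$. Let $\Theta_\pm(\mu)$ be the value at $+0$ of the continuous argument of $(\varphi_\pm,\pm L^{-1}\D_x\varphi_\pm)$ that vanishes at $\pm1$. By Sturm's theory \cite[Chapter 8]{A}, the sum $\Theta_-+\Theta_+$ is strictly decreasing in $\mu$, and the eigenvalues are the points where it equals $0,\pi,2\pi,\dots$. So we must locate this sum for $\mu=0$.

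Let $w$ be the solution defining $S=S_k(q,v)$, and let $\phi$ solve $\phi''+f'(w)\phi=0$ with $(\phi,\phi')(0)=(S_v,-S_p)$. This vector is tangent to $\Gamma_k$, so $\phi'(L)=0$, and $\varphi_+(x)$ is a multiple of $\phi(Lx)$. By \eqref{transport}, $w'\phi'-w''\phi=1$. Hence $\phi/w'$ is increasing between its poles, which are the zeros of $w'$. It follows that $\phi$ has $k$ zeros in $(0,L)$ if $S_v\ge0$, and $k+1$ zeros otherwise. With Lemma~\ref{sign} we obtain
\begin{align*}
&k\pi-\pi/2<\Theta_+(0)\le k\pi&&\text{if }S_p\ge0,\\
&k\pi<\Theta_+(0)<(k+1)\pi,\quad\cot\Theta_+(0)=\D_vp_k^-&&\text{if }S_p<0.
\end{align*}
The same argument on the left shows that $\varphi_-$ has $j$ zeros in $(-1,0)$, and that its value and derivative at $-0$ have the same sign. No zero occurs in the inserted interval, and therefore
\[
0<j\pi-\Theta_-(0)<\pi/2,\qquad\cot(j\pi-\Theta_-(0))=2aL-\D_vp_j^+.
\]
Thus $\Theta_-(0)+\Theta_+(0)-(j+k)\pi$ belongs to $(-\pi,0)$ if $q=p_k^+$. In the other case it belongs to $(-\pi,\pi)$ and has the sign of $2aL-\D_vp_j^+-\D_vp_k^-=-vc_v^-$.
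\end{proof}

\begin{lem}\label{top}
If $j=k$, then $c^-(v_j(L),L)-2aL$ has the sign of $\lam_{2j+1}^*-L^2$.
\end{lem}

\begin{proof}
If this quantity vanishes, the odd solution has $S_p=0$. Then $\phi(L|x|)$, with $\phi$ as above, is an eigenfunction for $\mu=0$, so $L^2=\lam_{2j+1}^*$. If it is negative, \eqref{blow} gives an odd solution with $p=q=p_j^+$ and $v<v_j$. This solution is nondegenerate of index $2j$, so $L^2>\lam_{2j+1}^*$ by Theorem~\ref{kan}. The quantity is continuous in $L$ and, by \eqref{vlim}, negative for large $L$. These facts determine its sign.
\end{proof}

\section{Transversality at degenerate solutions}\label{sec:tr}

The following proposition will exclude tertiary bifurcations and closed loops.

\begin{prop}\label{trans}
Assume \eqref{H}, and let $j\le k$ and $v<v_k(L)$. If $c^-=2aL$ and $c_v^-=0$ at $(v,L)$, then $\D_L(c^--2aL)<0$ there.
\end{prop}

We first estimate $z=T/\dot T$. By \eqref{M}, $1/z$ is the time average of $\eta(w)$ over a quarter of the orbit with energy $\be^2$. The integration by parts below is modeled on \cite[Lemma 3.4]{K}.

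\begin{lem}\label{zlem}
Assume \eqref{H} and put $\hat\eta=\eta(G(\be))$. Then $\dot z\le-(1+z)(z\hat\eta-1)<0$.
\end{lem}

\begin{proof}
The function $\psi(y)=yG''(y)-\hat\eta G'(y)$ is negative in $[0,\be)$ and vanishes at $\be$. Thus $\psi(\be\cos\tau)=O(\tau^2)$, and
\[
\ddot T-\hat\eta\dot T=-\int_0^{\pi/2}\cot\tau\,\D_\tau\big[\psi(\be\cos\tau)\big]\,d\tau
=-\int_0^{\pi/2}\frac{\psi(\be\cos\tau)}{\sin^2\tau}\,d\tau\ge\hat\eta T-\dot T>0.
\]
Insert this in $\dot z=1-z\ddot T/\dot T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{trans}]
Write $p_L,q_L$ for the derivatives of $p_j^+,p_k^-$ in $L$. They are the values of $1/S_p$ at the two points, so $p_L>0>q_L$. We have to prove
\begin{equation}\label{goal}
L(p_L+q_L)<p+q.
\end{equation}
By \eqref{cv}, $\rho_1=\rho_2=:\rho$. Hence \eqref{idN} gives
\begin{equation}\label{pL}
M_1p_L=\rho+\zeta(p),\qquad M_2q_L=-\rho+\zeta(q).
\end{equation}
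Under \eqref{H}, $\eta$ increases with $|u|$. The path in \eqref{M} for $M_1$ consists of $2j$ quarter orbits and the part $w\ge p$ of another. If $q<0$, the path for $M_2$ consists of $2k+1$ quarter orbits and the part $|w|\le|q|$ of another. Therefore
\begin{equation}\label{means}
L/M_1\le z(\be_1),\qquad\text{and}\qquad L/M_2\ge z(\be_2)\ \text{ if }q<0.
\end{equation}

\emph{Case $q\ge0$.} The mean $\zeta(u)/u$ of $\eta$ over $(0,u)$ increases with $u$. At $u=G(\be_1)$ it is at most $1/z(\be_1)$ by Chebyshev's inequality, because the time average has the increasing weight $(\be_1^2-F)^{-1/2}$. Also $M_1>M_2$ by Lemma~\ref{Mmono}. Thus
\[
M_1(p_L+q_L)<M_1p_L+M_2q_L=\zeta(p)+\zeta(q)\le(p+q)M_1/L,
\]
which is \eqref{goal}.

\emph{Case $q<0$.} Put $r=-q<p$. For $u\in[r,p]$, regard $z$ and $\hat\eta$ as functions of $u$ through $\be^2=E(u)=v^2+F(u)$, and set
\[
\Xi(u)=(\rho+\zeta(u))z(u)-u.
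\]
By \eqref{pL} and \eqref{means}, $Lp_L-p\le\Xi(p)$ and $-Lq_L-r\ge\Xi(r)$. So it suffices to show that $\Xi(p)<\Xi(r)$.

We have $\varrho=E/f-\zeta$ and $\varrho'=(F-v^2h)/F$, where $F-v^2h$ is strictly increasing. By \eqref{rho} there is $r_0\in(r,p)$ with $\varrho(r_0)=\rho$, $\varrho'(r_0)<0$ and $\varrho<\rho$ in $(r_0,p]$. The inequality $\varrho'(r_0)<0$ implies
\[
\gamma:=\eta(r_0)\in(0,1),\qquad F(r_0)<v^2.
\]
On $[r_0,p]$ we have $(\rho+\zeta)f/E\ge1$, and Lemma~\ref{zlem} yields
\[
\Xi'=\eta z-1+\frac{(\rho+\zeta)f}{E}\,\dot z\le(\eta-\hat\eta)z<0.
\]
It remains to prove $\Xi(r_0)\le\Xi(r)$. Put $d=\gamma z-1$, a decreasing function of $u$. Since $\zeta(r_0)-\zeta(r)\le\gamma(r_0-r)$,
\begin{equation}\label{Xi}
\gamma\{\Xi(r)-\Xi(r_0)\}\ge(\rho+\zeta(r))\,d(r)-(\rho+\zeta(r_0))\,d(r_0).
\end{equation}
If $d(r_0)\le0$, the right-hand side is at least $(\zeta(r)-\zeta(r_0))d(r_0)\ge0$.

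Suppose that $d(r_0)>0$. From $F(r_0)<v^2$ we get $\hat\eta>\gamma$. Lemma~\ref{zlem} then gives $\dot d\le-\gamma(1+z)d\le-(1+\gamma)d$ on $[r,r_0]$. Since $f(u)/u$ decreases, $F(r_0)-F(r)\ge f(r_0)(r_0-r)$. Using Bernoulli's inequality and $E(r_0)/f(r_0)=\rho+\zeta(r_0)$, we find
\[
\frac{d(r_0)}{d(r)}\le\Big(\frac{E(r)}{E(r_0)}\Big)^{(1+\gamma)/2}
\le1-\frac{1+\gamma}2\cdot\frac{r_0-r}{\rho+\zeta(r_0)}
\le\frac{\rho+\zeta(r)}{\rho+\zeta(r_0)}.
\]
So the right-hand side of \eqref{Xi} is again nonnegative.
\end{proof}

\section{The cubic nonlinearity}\label{sec:cu}

In this section $f(u)=u-u^3$, so that $u_0^2=1/3$. We fix $j\le k$ and $L>k\pi$.

\begin{prop}\label{shape}
If $j=k$, then $c_v^-<0$ in $(0,v_k)$. If $j<k$, then $c_v^-$ has exactly one zero $v^\sharp$ in $(0,v_k)$, and $c_{vv}^-(v^\sharp,L)>0$.
\end{prop}

The proof compares the curvatures of $\Gamma_j$ and $\Gamma_k$. The curvature contains one term involving second derivatives of the time map, and we deal with that term first.

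\subsection{Two monotone quantities}

Write $(p,v)=R(\cos\alpha,\sin\alpha)$ with $\alpha\in(0,\pi)$, and put
\[
\vep=1-2E=(1-p^2)^2-2v^2>0.
\]
The angular speed of the flow is $D/R^2=1-R^2\cos^4\alpha=(1-2E\cos^4\alpha)^{1/2}$. Set
\[
\chi(\tau)=\frac{\cos^4\tau}{1-2E\cos^4\tau},\qquad
A_n=\int_0^{j\pi+\alpha}\frac{\chi(\tau)^n\,d\tau}{\sqrt{1-2E\cos^4\tau}}.
\]
Then $S_j=A_0$ and $\D_EA_n=(2n+1)A_{n+1}$. In particular $N=2DA_1$. The equation $A_0=L$ defines the upper limit of integration as a smooth function of $E\in(0,1/2)$, and the corresponding point runs through all the arcs $\Gamma_j(L)$. With this choice,
\begin{equation}\label{dA}
\frac{dA_n}{dE}=(2n+1)A_{n+1}-\chi(\alpha)^nA_1,\qquad\chi(\alpha)=\frac{p^4}{D^2}.
\end{equation}

\begin{lem}\label{moment}
For fixed $L$, the function $A_1$ is strictly increasing in $E$, and $A_2/A_1^3$ is strictly decreasing. At points with $p>0$,
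\begin{equation}\label{bounds}
\frac{2}{3\vep}\le\frac{A_2}{A_1}\le\frac1\vep,\qquad\vep N\ge pv(1+\cos^2\alpha).
\end{equation}
\end{lem}

\begin{proof}
Define $\xi\in[0,1]$ by
\[
\xi^2=1-\vep\chi(\tau)=\frac{1-\cos^4\tau}{1-2E\cos^4\tau},
\]
and let $b$ be its value at $\tau=\alpha$. On each quarter period of $\tau$, the variable $\xi$ runs monotonically through $[0,1]$, and
\[
\frac{\chi\,d\tau}{\sqrt{1-2E\cos^4\tau}}=\frac{g(\xi)}{2\vep}\,|d\xi|,\qquad g=|\cos\tau|\sqrt{1+\cos^2\tau}.
\]
Here $g$ is a strictly decreasing function of $\xi$. The value $\xi$ is taken $\nu(\xi)$ times, where
\[
\nu=2j+\mathbf 1_{(0,b)}\ \ (\alpha\le\pi/2),\qquad\nu=2j+2-\mathbf 1_{(0,b)}\ \ (\alpha>\pi/2).
\]
Let $\langle\cdot\rangle$ be the mean over $[0,1]$ with weight $g\nu$. Then $\vep^nA_{n+1}/A_1=\langle(1-\xi^2)^n\rangle$ and $\vep\chi(\alpha)=1-b^2$. With $m=\langle\xi^2\rangle$, formula \eqref{dA} gives
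\begin{align*}
\frac{\vep}{A_1}\frac{dA_1}{dE}&=3(1-m)-(1-b^2)=\langle P_1\rangle,\\
-\vep^2A_1^2\frac{d}{dE}\frac{A_2}{A_1^3}
&=9(1-m)^2-5\langle(1-\xi^2)^2\rangle-3(1-b^2)(1-m)+(1-b^2)^2\\
&=(3m-1)^2+\langle P_2\rangle,
\end{align*}
where
\[
P_1=2+b^2-3\xi^2,\qquad P_2=1+b^2+b^4+(1-3b^2)\xi^2-5\xi^4.
\]
Each $P_i$ has a single positive root $\xi_i$, which lies in $(0,1]$, and $P_i$ is positive before this root and negative after it. As $g$ is strictly decreasing,
\[
\int_0^1P_i\,g\nu\,d\xi>g(\xi_i)\int_0^1P_i\,\nu\,d\xi.
\]
Hence $\langle P_i\rangle>0$ provided that $0\le\int_0^bP_i\le2\int_0^1P_i$. For $i=1$ these inequalities read $0\le2b\le2(1+b^2)$. For $i=2$ we have $\int_0^bP_2=b+\frac43b^3-b^5\ge0$ and $\int_0^1P_2=\frac13+b^4$, and
\[
27\Big(2\int_0^1P_2-\int_0^bP_2\Big)=b(3b-2)^2(3b^2+10b+8)+(56b^2-59b+18).
\]
This is positive, because $59^2<4\cdot56\cdot18$. The monotonicity assertions follow.

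If $p>0$, the weight $g\nu$ is nonincreasing, so $0\le m\le1/3$. Moreover $2\vep A_1\ge b\,g(b)=pv(1+\cos^2\alpha)/D$. These two facts give \eqref{bounds}.
\end{proof}

\subsection{Comparison of curvatures}

Put $\omega=1/N$ and $\sigma=S_p/N$. For fixed $v$ define
\begin{align}
Q(p,\omega)&=\frac{f(p)^2+f'(p)v^2-6vp^3\omega+3(D-2p^4)\omega^2}{D}\label{Q1}\\
&=1-p^2+3\omega^2-\frac{2p^2}{D}\big(v^2+3vp\omega+3p^2\omega^2\big),\label{Q2}
\end{align}
where $D=v^2+p^2-p^4$, and let
\begin{equation}\label{kappa}
\kappa=\frac{Q(p,\omega)}{D^2}+\frac{6\omega^2A_2}{DA_1}=\frac{Q(p,\omega)}{D^2}+\frac{3}{2D^3}\cdot\frac{A_2}{A_1^3}.
\end{equation}
This is the classical centro-affine curvature of the arc, but we only need the following identity.

\begin{lem}\label{curv}
On each graph of Lemma~\ref{arc} we have $d(\sigma^2)/dv=-2v\kappa$.
\end{lem}

\begin{proof}
Parametrize the arc by $s$ so that $(p_s,v_s)=(S_v,-S_p)/N$. By \eqref{transport} and \eqref{idN},
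\[
v_s=-\sigma,\qquad E_s=2\omega,\qquad Dp_s=v+p\omega,\qquad D\sigma=f-v\omega.
\]
Since $D=E-p^4/2$, we have $D_s=2\omega-2p^3p_s$. Differentiating $\omega=1/(2DA_1)$ and using \eqref{dA}, we get
\[
\omega_s=-\frac{2\omega^2}{D}+\frac{2p^3\omega(v+2p\omega)}{D^2}-\frac{6\omega^2A_2}{A_1}.
\]
Differentiating $D\sigma=f-v\omega$ gives $D\sigma_s=(f'+2p^3\sigma)p_s-\sigma\omega-v\omega_s$. We substitute the expressions for $p_s,\sigma,\omega_s$ and collect powers of $\omega$, using $f-pf'=2p^3$. The result is
\[
D^3\sigma_s=v\big\{f^2+f'v^2-6vp^3\omega+3(D-2p^4)\omega^2+6D^2\omega^2A_2/A_1\big\}.
\]
Thus $\sigma_s=v\kappa$, and $d(\sigma^2)/dv=-2\sigma_s$ completes the proof.
\end{proof}

As before, let $\omega_i,\vep_i,\kappa_i$ denote the values at $(p_j^+,v)$ for $i=1$ and at $(p_k^-,v)$ for $i=2$.

\begin{lem}\label{compare}
If $v<v_k$ and $c_v^-\ge0$, then $\kappa_1<\kappa_2$.
\end{lem}

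\begin{proof}
Write $p=p_j^+$ and $q=p_k^-$. Lemma~\ref{small} gives $q^2<1/3$, so $D_2-2q^4\ge v^2$ and $Q(q,0)>0$. If $q>0$, then $\sigma<0$ at $(q,v)$ implies $v\omega_2>f(q)>2q^3$. Whatever the sign of $q$, it follows from \eqref{Q1} that for $0\le\omega\le\omega_2$,
\begin{equation}\label{Qmono}
Q(q,\omega_2)-Q(q,\omega)=\frac{3(\omega_2-\omega)}{D_2}\big\{(D_2-2q^4)(\omega_2+\omega)-2vq^3\big\}\ge0.
\end{equation}
In particular $Q(q,\omega_2)>0$.

\emph{Case $D_1\ge D_2$.} The first point has the higher energy. By Lemma~\ref{moment}, $\omega_1<\omega_2$, and the last term of \eqref{kappa} is smaller at the first point. The quotient $p^2/D=(v^2/p^2+1-p^2)^{-1}$ increases with $|p|$. Hence \eqref{Q2}, \eqref{order} and \eqref{Qmono} give
\[
Q(p,\omega_1)<Q(q,\omega_1)\le Q(q,\omega_2).
\]
The last member is positive, so $Q(p,\omega_1)/D_1^2<Q(q,\omega_2)/D_2^2$. Thus $\kappa_1<\kappa_2$.

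\emph{Case $D_1<D_2$.} Now $pf(p)<qf(q)$, so $f(p)<f(|q|)$, and $q>0$ by Lemma~\ref{small}. From $D_1-D_2=(p^2-q^2)(1-p^2-q^2)$ and $\vep_1>0$ we obtain
\[
1-p^2<q^2<\tfrac13,\qquad v^2<\tfrac12q^4<\tfrac1{18}.
\]
At the second point, $D_2<q^2$, $\vep_2<(1-q^2)^2$ and $v\omega_2>q(1-q^2)$. By \eqref{kappa} and \eqref{bounds},
\[
v^2\kappa_2>\frac{4v^2\omega_2^2}{D_2\vep_2}>4.
\]
At the first point, $D_1-2p^4=v^2+p^2(1-3p^2)<0$, so $Q(p,\omega_1)<1-p^2$ by \eqref{Q2}. Also $\cos^2\alpha>12/13$, so \eqref{bounds} gives $v^2\omega_1^2\le\vep_1^2/(3p^2)$. Using $D_1>p^2(1-p^2)$, we conclude that
\[
v^2\kappa_1\le\frac{v^2(1-p^2)}{D_1^2}+\frac{6v^2\omega_1^2}{D_1\vep_1}
\le\frac{v^2+2\vep_1}{p^4(1-p^2)}\le\frac{2(1-p^2)}{p^4}<\frac32.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shape}]
Put $\Delta(v)=\rho_2^{-2}-\rho_1^{-2}$, which has the sign of $-c_v^-$. Since $\rho_i^{-2}$ is the value of $\sigma^2$ at the $i$-th point, Lemmas~\ref{curv} and \ref{compare} show that
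\[
\Delta(v)\le0\quad\Longrightarrow\quad\Delta'(v)=-2v(\kappa_2-\kappa_1)<0.
\]
Thus, once $\Delta$ is nonpositive, it decreases strictly up to $v_k$.

If $j=k$, both points tend to the top of $\Gamma_j$ as $v\to v_k$, so $\Delta\to0$. Hence $\Delta>0$ throughout. If $j<k$, only the second point tends to the top of its arc, so $\Delta$ has a negative limit. By \eqref{blow}, $\Delta$ is positive somewhere. Hence it has exactly one zero, and $\Delta'<0$ there.
\end{proof}

\section{Proofs of Theorems~\ref{general} and \ref{cubic}}\label{sec:pf}

We return to a general $f$ satisfying \eqref{K}. If $u_x(0)>0$, all zeros of $u_x$ are simple, including those at $\pm1$. So the solutions of a given type form an open subset of $\cS$.

\begin{lem}\label{compact}
For every $\Lambda>0$, the set $\cB_{j,k}\cap\{\lam\le\Lambda\}$ is compact.
\end{lem}

\begin{proof}
A nontrivial solution has $\int_{-1}^1f(u)\,dx=0$ and hence takes both signs. Thus
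\[
\sup|u|\le(2+2a)\sup|u_x|\le(2+2a)\lam\max_{[-1,1]}|f'|\cdot\sup|u|,
\]
which bounds $\lam$ from below. Any sequence in our set therefore has a subsequence converging in $(0,\infty)\times X_0$ to a solution $(\lam,u)$ with $|u|\le1$.

Suppose that $u_x(0)=0$. Then $u\equiv\pm1$ or $(\lam,u)\in\cL\cup\cS^e$. The former is impossible, since $\pm1$ are nondegenerate and hence locally unique. The latter contradicts Theorem~\ref{kan}. So $u_x(0)>0$, and $u$ is a solution of type $(j,k)$ with $|u|<1$. If it is odd, it equals $u_{2j+1}^*$ by Theorem~\ref{kan}. In every case the limit belongs to $\cB_{j,k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We may assume $j\le k$.

(i) The first assertion follows from Lemma~\ref{compact} and the remark before it. For $j=k$, consider the continuous function
\[
g(t,L)=c^-(tv_j(L),L)-2aL,\qquad0<t\le1,\quad L>2jT(0).
\]
By Lemma~\ref{top}, $g(1,\cdot)$ vanishes only at $L^*=(\lam_{2j+1}^*)^{1/2}$ and changes sign there. The zero set of $g$ is homeomorphic to $\cB_{j,j}\cap\{p\ge q\}$.

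Suppose that its component through $(1,L^*)$ is bounded. Zoretti's theorem \cite[Chapter VI, \S3]{W} states that a component of a compact plane set is enclosed by Jordan curves which avoid the set and lie arbitrarily close to the component. By Lemma~\ref{compact} we may apply it to the zeros of $g$ with $L$ below a large constant. The resulting curve winds around $(1,L^*)$. It therefore contains an arc in $\{t\le1\}$ from a point $(1,L')$ to a point $(1,L'')$ with $L'<L^*<L''$. On this arc $g$ changes sign without vanishing, which is absurd.

(ii) Every solution of \eqref{sys} has $v<1/(aL)$. Suppose that $c_v^-\ge0$ at a root of $c^-=2aL$. Then $|q|<u_0$ by Lemma~\ref{small}, and
\[
L=S_k(q,v)<(2k+2)\,T\Big(\sqrt{(aL)^{-2}+F(u_0)}\Big)
\]
as soon as the argument of $T$ is below $\be_0$. This is false for large $L$. Hence, for large $L$, each of the equations $c^\pm=2aL$ has at most one root in $(0,v_k)$. Each has one by \eqref{blow}, since $c^\pm(v_k,L)<2/v_k<2aL$ by \eqref{vlim}. If $j<k$, these roots give the two solutions. If $j=k$, the two solutions are the root of $c^-=2aL$ and its reflection. Lemma~\ref{morse} gives the rest.

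(iii) Let $j\le k\le L\sqrt{f'(0)}/\pi-1$, so that $(2k+2)T(0)\le L$. Then $\Gamma_k$ contains a point $(0,v)$, at which $S_p<0$, and
\[
T(v)-T(0)=\frac{L}{2k+1}-T(0)\ge\frac{T(0)^2}{L}.
\]
Since $T'(0)=0$, it follows that $Lv\to\infty$ as $L\to\infty$, uniformly in $k$. So $c^-(v,L)<1/v<2aL$ for all these pairs once $L$ is large. By \eqref{blow} and reflection, each of $\pm\cB_{j,k}$ and $\pm\cB_{k,j}$ then contains at least two asymmetric solutions. Summing over the pairs proves (iii).

(iv) The map $(q,v)\mapsto(\be,L)=(\sqrt{v^2+F(q)},S_k(q,v))$ is a diffeomorphism of $\Omega$ onto an open plane set. In these coordinates consider
\[
g=\frac{p_j^+(v,L)+q}{v}-2aL,
\]
restricted to $\{\D_pS_k<0\}$ if $j=k$. It is of class $C^1$, and its zeros represent $\cB_{j,k}$, or the part with $p>q$ if $j=k$. At the top of $\Gamma_k$ we have $\dot v=0<\dot q$, so $g_\be\ne0$. By \eqref{cv}, $g_\be$ can thus vanish only where $c_v^-=0$. At such a zero of $g$, Proposition~\ref{trans} gives $g_L<0$. Hence $0$ is a regular value of $g$. Together with Theorem~\ref{kan}, this shows that $\cB_{j,k}$ is a one-dimensional $C^1$ manifold without boundary.

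Suppose that one of its components is compact. By (i) it does not contain the secondary bifurcation point. After reflection if necessary, it is a Jordan curve in $\{g=0\}$. Where $L$ is largest or smallest on this curve, $g_\be=0$ and so $g_L<0$. The normal field $\nabla g$ then points inward at the first place and outward at the second. This is impossible, since $\nabla g$ never vanishes on the curve.

Every component is therefore an open arc, and $\lam\to\infty$ at both ends by Lemma~\ref{compact}. Each such arc contains at least two solutions for every large $\lam$. By (ii) there is exactly one component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubic}]
Solutions of type $(j,k)$ with $j\le k$ exist only for $L>k\pi$.

Let $j=k$. By Proposition~\ref{shape} and \eqref{blow}, $c^-$ decreases from $\infty$ to $c^-(v_j,L)$ with negative derivative. By Lemma~\ref{top}, the equation $c^-=2aL$ has a root in $(0,v_j)$ exactly when $\lam>\lam_{2j+1}^*$, and this root is unique. The corresponding solution and its reflection are nondegenerate of index $2j+1$ by Lemma~\ref{morse}. Assertion (ii) is contained in Theorem~\ref{kan}.

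Let $j<k$. As $(q,v)$ runs through $\Gamma_k$, the quantity $(p_j^++q)/v$ first decreases strictly from $\infty$ to $c^-(v^\sharp,L)$ and then increases strictly to $\infty$. This follows from Proposition~\ref{shape}, \eqref{blow} and \eqref{cv}. Put
\[
m(L)=c^-(v^\sharp(L),L)-2aL,\qquad L>k\pi.
\]
There are no, one or two solutions according as $m(L)$ is positive, zero or negative. Lemma~\ref{morse} gives their indices and shows that they are degenerate exactly when $m(L)=0$.

Since $v^\sharp$ is a simple zero of $c_v^-$, the function $m$ is of class $C^1$. By Proposition~\ref{trans}, $m'<0$ at each of its zeros, so it has at most one zero. On the other hand, $\lam$ attains a minimum $\lam_{j,k}$ on $\cB_{j,k}$ by Lemma~\ref{compact} and Theorem~\ref{general} (ii). By the implicit function theorem the solution there is degenerate, so $m$ vanishes at $\sqrt{\lam_{j,k}}$. This proves (i)--(iii).

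Finally, there are $O(\sqrt\lam)$ symmetric solutions by Theorem~\ref{kan}, as $\lam_n$ is increasing with $\lam_{2k}=(k\pi)^2$ (see \cite{K}). There are at most $4\lceil\sqrt\lam/\pi\rceil^2$ asymmetric ones, and Theorem~\ref{general} (iii) gives the matching lower bound.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{sharp}}\label{app}

\begin{proof}[Proof of (i)]
Choose $1<t_0<\dots<t_{2m}<2$ and $\psi\in C_c^\infty(1,2)$ with $\int\psi=0$ and $(-1)^i\psi(t_i)>0$. With $u_0=1/\sqrt3$, let $f$ be the odd function given for $u\ge0$ by
\[
f(u)=u-u^3+\delta^{5/2}\psi\big((u-u_0)/\delta\big).
\]
As $\delta\to0$, $f$ tends to the cubic in $C^2$. Outside $[u_0+\delta,u_0+2\delta]$ the function $h$ is unchanged on $(0,1)$, and for the cubic $h'<0$. So \eqref{H} holds for small $\delta$.

Put $p_i=u_0+\delta t_i$ and $s_i=f(p_i)$, and define $q_i\in(0,u_0)$ by $f(q_i)=s_i$. The cubic equals $\frac23u_0-\sqrt3y^2-y^3$ at $u_0+y$. Hence
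\[
s_i=\tfrac23u_0+O(\delta^2),\qquad p_i+q_i=2u_0+\frac{\psi(t_i)}{2\sqrt3\,t_i}\,\delta^{3/2}+O(\delta^2).
\]
Fix $\delta$ so small that the numbers $(p_i+q_i)/s_i-3$ alternate in sign.

By \eqref{time2}, $S_0(p,Ls)/L\to s/f(p)$ as $L\to0$, for each $p\in(0,1)$ and $s>0$. For $j=k=0$ it follows from \eqref{sub} that $Lc^-(Ls_i,L)\to(p_i+q_i)/s_i$. Fix a small $L$. By Sard's theorem we can choose $a$ so that $2aL^2$ is a regular value of $Lc^-(\cdot,L)$, and so close to $3$ that $c^--2aL$ alternates in sign at the $2m+1$ ordered points $Ls_i$. Then $c^-=2aL$ has at least $m$ roots with $c_v^->0$. By Lemma~\ref{morse} these are nondegenerate solutions of index $0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $G_1$ be a smooth odd function with $G_1=0$ on $[0,1]$ and $G_1'''>0$ on $(1,\infty)$. For an integer $k\ge1$ put
\[
G(y)=\arcsin(y/2)+kG_1(y)\quad(|y|\le2),\qquad F=(G^{-1})^2,\qquad f=F'/2.
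\]
Near $y=2$, $G$ is a smooth function of $\sqrt{2-y}$ with nonzero derivative. So $f$ is smooth on $[-G(2),G(2)]$ and has simple zeros at $0$ and $\pm G(2)$. Since $G'''>0$, the function $G'h=G'-yG''$ decreases strictly from $1/2$ to $-\infty$ on $(0,2)$. While it is positive, we have
\[
y\,\frac{d\eta}{dy}=\eta(1-\eta)+\frac{y^2G'''}{G'}>0.
\]
Thus \eqref{basic} and \eqref{K} hold after dividing $G$ by $G(2)$ and extending $f$. This division multiplies $p,q,S_j,S_k,L$ by a common factor and preserves \eqref{sys}, so we may work with $G$ itself.

Write $T=T_0+kT_1$ according to the two terms of $G$, and normalize $G_1$ by $T_1(4/3)=3$. Put
\[
C=(T_0+T_1)(4\sqrt2/3)>3,\qquad L_1=2k+1,\qquad L_2=Ck,\qquad a=\frac1{2L_1}.
\]
We claim that, for large $k$, there is a solution of type $(0,k)$ at $L_1$ but none at $L_2>L_1$.

Since $T(1)\le\pi/(2\sqrt3)<1$, we have $T(v)=1$ for some $v\in(1,4/3)$. Then $(0,v)\in\Gamma_k(L_1)$, and
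\[
S_0(0,v)=1<L_1\le3k<kT_1\big(\sqrt{1+v^2}\big)\le S_0(G(1),v).
\]
By \eqref{sub}, $p_0^+(v,L_1)\le G(1)<1$. Hence $c^-(v,L_1)<1=2aL_1$, and \eqref{blow} provides a solution at $L_1$.

Now let $k>C$ and $(q,v)\in\Gamma_k(L_2)$. Then $2kT(\be)<L_2$, so $T(\be)<C/2$. It follows that $v\le\be<4/3$ and $|q|\le G(\be)\le\be T(\be)<C$. Furthermore
\[
S_0(G(4/3),v)<T(4\sqrt2/3)\le L_2,
\]
so $p_0^+(v,L_2)>kG_1(4/3)$ by \eqref{sub}. For large $k$ we obtain $c^\pm>\frac34(kG_1(4/3)-C)>C>2aL_2$ for every $v$, which proves the claim.

By Lemma~\ref{compact} and Theorem~\ref{general} (i), the set $\cB_{0,k}\cap\{\lam<L_2^2\}$ is nonempty, compact, and open in $\cS$. Any of its components is a compact component of $\cS$.
\end{proof}

\end{document}
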